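\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\operatorname{\mathbb{E}}}
\newcommand{\Est}{\mathcal{E}}
\newcommand{\herdisc}{\operatorname{herdisc}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\T}{\mathsf{T}}

\title{Deterministic approximate counting for 0/1 integer programs up to hereditary discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

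\begin{document}

\begin{abstract}
  We give a deterministic polynomial-time algorithm that estimates the number of $0/1$ solutions of an arbitrary system $Ax\le b$ of $m$ linear inequalities within a factor $C^m$,
  when each inequality may be violated by twice a given upper bound on the hereditary discrepancy of $A$.
  Here $C$ is an absolute constant.
  If the columns of $A$ have Euclidean norm at most $1$, then the violation is an absolute constant too, and this order is optimal unless $\mathrm{P}=\mathrm{NP}$.
  The result is a discrete counterpart of the volume estimate of Barvinok and Rudelson (2024).
  The main step is a rounding theorem that has the error of Lov\'asz, Spencer, and Vesztergombi (1986) and the largest possible entropy, up to an additive $O(m)$.
\end{abstract}
\maketitle

\section{Introduction}

Many counting problems ask for the number of $0/1$ solutions of a system of linear inequalities.
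When the number $m$ of constraints is fixed, the problem is well understood in important cases.
For example, multidimensional knapsack has both randomised \cite{MS04,Dye03} and deterministic \cite{GKM11} approximation schemes, whose run-time has an exponent that grows with $m$.
For growing $m$, the fraction of solutions among all $2^n$ points can be approximated additively in deterministic quasi-polynomial time \cite{HKM12,OST22},
but this says little when solutions are exponentially rare.
Barvinok \cite{Bar23} approximated a smoothed count in quasi-polynomial time, under a sparseness condition.

A different line of work looks for estimates that come from convex optimisation.
Barvinok and Hartigan \cite{BH10} proposed a formula for both volumes and numbers of integer points.
It consists of a maximum entropy term and a Gaussian determinant, and they showed that it is asymptotically correct under conditions that ensure a local central limit theorem.
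For volumes, Barvinok and Rudelson \cite{BR24} later proved that the formula is \emph{always} correct within a factor $C^m$,
for every polytope cut out of the non-negative orthant by $m$ equations.
For integer points, estimates that hold for all right-hand sides have relied on special structure of the matrix.
A very general result of this kind is due to Leake and Mohammadi Yekta \cite{LM26},
who estimate the number of non-negative integer solutions of a totally unimodular system $Ax=b$ within a factor $e^m(1+\norm{b}_1)^m$.

In this paper, we ask whether the theorem of Barvinok and Rudelson has a discrete counterpart for arbitrary matrices.
Taken literally it cannot, as deciding whether the count is zero is NP-hard.
Thus the constraints have to be relaxed, and the question is by how much.
We show that the relaxation which is classically used to find \emph{one} solution is also enough to count them.

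\begin{definition}[Solution count]
  Let $A\in\R^{m\times n}$ have rows $a_1,\dots,a_m$, where $m,n\ge1$. For $b\in\R^m$, define
  \begin{align*}
    N(b):=\abs{\left\{x\in\{0,1\}^n \mid Ax\le b\right\}}.
  \end{align*}
  For a real number $t$, we write $b+t$ for the vector obtained by adding $t$ to every coordinate of $b$.
\end{definition}

\begin{definition}[Hereditary discrepancy]
  If $A$ has columns $v_1,\dots,v_n$, then
  \begin{align*}
    \herdisc(A):=\max_{S\subseteq[n]}\ \min_{z\in\{\pm1\}^S}\Big\Vert\sum_{i\in S}z_iv_i\Big\Vert_\infty.
  \end{align*}
\end{definition}

Lov\'asz, Spencer, and Vesztergombi \cite{LSV86} showed that every $p\in[0,1]^n$ can be rounded to some $x\in\{0,1\}^n$ with $\norm{A(x-p)}_\infty\le\herdisc(A)$.
Hence linear programming distinguishes $N(b)>0$ from $N(b+\herdisc(A))=0$.
Our main result is a counting version of this fact.

\begin{theorem}\label{thm:main}
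  There is a deterministic polynomial-time algorithm that,
  given rational $A$ and $b$, a positive rational $\lambda\ge\herdisc(A)$, and a rational $\delta\in(0,1]$,
  outputs a number $\widehat N$ such that
  \begin{align*}
    N(b)\le\widehat N\le\left(\frac{800}{\delta}\right)^m N\big(b+(1+\delta)\lambda\big).
  \end{align*}
\end{theorem}

The factor depends neither on the number of variables nor on the entries of $A$ and $b$.
As in \cite{BR24}, the result is of interest when $n$ is large compared to $m$.
Any existence theorem in discrepancy theory, constructive or not, can be used to supply $\lambda$.
In particular, Guo, Fang, and Lu \cite{GFL26} recently proved the Koml\'os conjecture:
if all columns of $A$ have Euclidean norm at most $1$, then $\herdisc(A)\le3\sqrt{2\pi}<8$.
(See also \cite{KL26} for an elementary proof with a larger constant.)
Taking $\lambda=8$ and $\delta=1$ gives the following, which is the only place where we need their theorem.

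\begin{corollary}\label{cor:komlos}
  If all columns of $A$ have Euclidean norm at most $1$,
  then a number $\widehat N$ with $N(b)\le\widehat N\le800^mN(b+16)$ can be computed in deterministic polynomial time.
\end{corollary}

For example, take any hypergraph with $m$ vertices and hyperedges of size at most $k$, and prescribe an interval for the degree of each vertex.
Then we can estimate the number of sub-hypergraphs with these degrees within a factor $e^{O(m)}$, if the intervals may be widened by $O(\sqrt k)$.
The widening is independent of the degrees and of the number of hyperedges.
By comparison, the lower bound that comes from rounding each variable independently needs a widening of at least the standard deviation of the degrees.

The constant $16$ in Corollary~\ref{cor:komlos} cannot be replaced by $1/3$ unless $\mathrm{P}=\mathrm{NP}$, whatever the approximation factor.
Indeed, exact cover by $3$-sets is a system of inequalities with integer data and columns of norm $\sqrt6<5/2$, and relaxing it by less than $1$ creates no new solution.

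The algorithm evaluates a formula of the Barvinok--Hartigan type. All logarithms are natural.
For $p\in[0,1]^n$ and $w\in\R_{>0}^m$, write $D_p:=\diag(p_i(1-p_i))$ and $W:=\diag(w_j)$, and let
\begin{align*}
  h(p):=-\sum_{i=1}^n\big(p_i\log p_i+(1-p_i)\log(1-p_i)\big),
  \qquad
  \Gamma(p,w):=\det\left(I+W^{-1}AD_pA^\T W^{-1}\right).
\end{align*}

\begin{theorem}\label{thm:formula}
  Let $\lambda\ge\herdisc(A)$ be positive, and suppose that some $q\in[0,1]^n$ satisfies $Aq<b$ in every coordinate.
  Among all such $q$, let $p$ be the one that maximises
  \begin{align}\label{eqn:objective}
    f(q):=h(q)+\sum_{j=1}^m\log(b_j-a_j\cdot q).
  \end{align}
  Set $w:=b-Ap+\lambda$ and $\Est:=e^{h(p)}\,\Gamma(p,w)^{-1/2}$.
  Then for every $\delta\in(0,1]$,
  \begin{align*}
    31^{-m}N(b)\le\Est\le\left(\frac{24}{\delta}\right)^mN\big(b+(1+\delta/2)\lambda\big).
  \end{align*}
\end{theorem}

The harder half of Theorem~\ref{thm:formula} is the second inequality, which has to produce many solutions.
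The corresponding step in \cite{BR24} uses the log-concavity of the linear image of a continuous product measure,
and the one in \cite{LM26} uses a discrete log-concavity that comes from unimodularity.
For a general matrix, the distribution of $Ax$ has neither property.
We use the following strengthening of the rounding theorem of \cite{LSV86} instead, in which $H(\cdot)$ is the Shannon entropy.

\begin{theorem}\label{thm:rounding}
  For every $A\in\R^{m\times n}$, $p\in[0,1]^n$, and $w\in\R_{>0}^m$, there is a random vector $X\in\{0,1\}^n$ such that
  \begin{enumerate}
    \item $\Ex X=p$;
    \item $\abs{a_j\cdot(X-p)}\le\herdisc(A)+w_j/2$ for all $j\in[m]$, with probability $1$;
    \item $H(X)\ge h(p)-\frac12\log\Gamma(p,w)-m\log24$.
  \end{enumerate}
\end{theorem}

Independent rounding has entropy $h(p)$.
If $w_j\ge\herdisc(A)$ for all $j$, then any rounding with the first two properties loses at least $\frac12\log\Gamma(p,w)-O(m)$ from this value,
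as we note after Lemma~\ref{lem:anti}.
Theorem~\ref{thm:rounding} should not be confused with the entropy rounding method of Rothvo{\ss} \cite{Rot12},
where entropy is a tool for bounding the error.
For uniformly random signs, related small-ball estimates in the matrix setting were recently obtained by Akbas and Sra \cite{AS26}.

The proof of Theorem~\ref{thm:rounding} starts from the partial colouring method of Beck \cite{Bec81} and Spencer \cite{Spe85},
in which two colourings with nearly the same image under $A$ are subtracted.
We show that completing all such differences, by an arbitrary fixed rule, gives at least as many colourings as we started with.
For this we adapt a pair-counting induction that Csikv\'ari and Imolay \cite{CI20} used for orientations of graphs, and that was extended to unimodular systems in \cite{LM26}.
This deals with $p=(1/2,\dots,1/2)$.
For general $p$, we take many $0/1$ vectors with average $p$ and repeatedly halve their number.
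The errors form a geometric series, as in \cite{LSV86}, and it turns out that the entropy losses are summable as well.

The remainder of the paper has three parts.
Section~\ref{sec:rounding} proves Theorem~\ref{thm:rounding}.
Section~\ref{sec:estimate} gives a matching anti-concentration bound and deduces Theorems~\ref{thm:formula} and~\ref{thm:main}.
Section~\ref{sec:discuss} discusses which parts of our bounds could still be improved.

\section{Rounding with large entropy}\label{sec:rounding}

Let $J$ be a finite set.
For every $S\subseteq J$, fix an arbitrary sign vector $\chi_S\in\{\pm1\}^S$, and extend it by zeros outside $S$.
For $x,y\in\{\pm1\}^J$, the vector $(x-y)/2$ vanishes exactly where $x$ and $y$ agree.
We fill in these coordinates by defining
\begin{align}\label{eqn:star}
  x*y:=\frac{x-y}{2}+\chi_{\{i\,\mid\,x_i=y_i\}}\in\{\pm1\}^J.
\end{align}
For $F\subseteq\{\pm1\}^J$, let $F*F:=\{x*y\mid x,y\in F\}$.

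\begin{lemma}\label{lem:completion}
  For every choice of the vectors $\chi_S$ and every $F\subseteq\{\pm1\}^J$, we have $\abs{F*F}\ge\abs{F}$.
\end{lemma}
\begin{proof}
  We use induction on $\abs{J}$.
  We may assume that $F$ is non-empty, and then so is $G:=F*F$.
  If $J=\emptyset$, there is nothing more to prove.

  For a proper subset $S\subsetneq J$ and $u\in\{\pm1\}^{J\setminus S}$, let
  \begin{align*}
    F_{S,u}:=\left\{y\in\{\pm1\}^S\mid (y,u)\in F\text{ and }(y,-u)\in F\right\},
  \end{align*}
  and define $G_{S,u}$ in the same way.
  An ordered pair of distinct sign vectors can be written as $((y,u),(y,-u))$ in exactly one way, with $S$ the set on which they agree.
  Therefore
  \begin{align}\label{eqn:pairs}
    \abs{F}(\abs{F}-1)=\sum_{S,u}\abs{F_{S,u}},\qquad \abs{G}(\abs{G}-1)=\sum_{S,u}\abs{G_{S,u}}.
  \end{align}
  Define $*$ on $\{\pm1\}^S$ by using the same vectors $\chi_{S'}$ for $S'\subseteq S$, and let $y,y'\in F_{S,u}$.
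  The vectors $(y,u)$ and $(y',-u)$ agree exactly where $y$ and $y'$ do, and so do $(y,-u)$ and $(y',u)$.
  Hence
  \begin{align*}
    (y,u)*(y',-u)=(y*y',u),\qquad (y,-u)*(y',u)=(y*y',-u).
  \end{align*}
  Both vectors lie in $G$, which shows that $F_{S,u}*F_{S,u}\subseteq G_{S,u}$.
  By the induction hypothesis, $\abs{F_{S,u}}\le\abs{G_{S,u}}$.
  Now \eqref{eqn:pairs} gives $\abs{F}(\abs{F}-1)\le\abs{G}(\abs{G}-1)$, and the lemma follows since $\abs{G}\ge1$.
\end{proof}

If every $\chi_S$ is constantly $1$ on $S$, then Lemma~\ref{lem:completion} is the inequality of Marica and Sch\"onheim \cite{MS69},
which says that a family of sets has at least as many differences as members.
We will choose $\chi_S$ to have low discrepancy instead.

\begin{lemma}\label{lem:colourings}
  Let $V\in\R^{m\times r}$ satisfy $\herdisc(V)\le\lambda$, and let $w\in\R_{>0}^m$.
  The number of $z\in\{\pm1\}^r$ such that $\abs{(Vz)_j}\le\lambda+w_j/2$ for all $j\in[m]$ is at least
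  \begin{align*}
    2^r\,(8\pi e)^{-m/2}\det\left(I+W^{-1}VV^\T W^{-1}\right)^{-1/2}.
  \end{align*}
\end{lemma}
\begin{proof}
  Let $M:=I+W^{-1}VV^\T W^{-1}$.
  For a uniformly random $z$, let $\zeta:=W^{-1}Vz$, and let $T:=\lfloor\zeta\rfloor\in\Z^m$ be taken coordinatewise.
  Let $U$ be uniform on $[0,1)^m$ and independent of $z$.
  We have
  \begin{align*}
    \Ex\big\Vert M^{-1/2}\zeta\big\Vert_2^2=\operatorname{tr}\big(M^{-1}(M-I)\big)\le m.
  \end{align*}
  Moreover $\norm{T+U-\zeta}_2^2\le m$ and $M\succeq I$.
  By the triangle inequality in $L^2$, it follows that $\Ex\Vert M^{-1/2}(T+U)\Vert_2^2\le4m$.
  The differential entropy of $M^{-1/2}(T+U)$ is $H(T)-\frac12\log\det M$.
  As the Gaussian maximises differential entropy for a given second moment,
  \begin{align*}
    H(T)\le\frac12\log\det M+\frac m2\log(8\pi e).
  \end{align*}

  Some value $t$ has $\Pr[T=t]\ge e^{-H(T)}$.
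  Let $F$ be the set of $z$ for which $T=t$, so that $\abs{F}$ is at least the claimed bound.
  For $x,y\in F$ we have $\abs{(V(x-y))_j}<w_j$ for all $j$.
  Choose every $\chi_S$ such that $\norm{V\chi_S}_\infty\le\lambda$.
  By \eqref{eqn:star}, every $z\in F*F$ then satisfies $\abs{(Vz)_j}\le\lambda+w_j/2$ for all $j$,
  and Lemma~\ref{lem:completion} finishes the proof.
\end{proof}

\subsection{The halving step}

For the rest of this section, fix $A$ and $w$, and let $\lambda:=\herdisc(A)$.
An \emph{$\ell$-array} is a matrix $Y\in\{0,1\}^{n\times\ell}$.
We write $\overline Y\in[0,1]^n$ for the average of its columns.
The next lemma halves the number of columns, while roughly preserving both $A\overline Y$ and the entropy per column.

\begin{lemma}\label{lem:halving}
  Let $Y$ be a random $2\ell$-array with $\Ex\overline Y=p$.
  There is a random $\ell$-array $Y'$, coupled with $Y$, such that
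  \begin{enumerate}
    \item\label{item:mean} $\Ex\overline{Y'}=p$;
    \item\label{item:error} $\abs{a_j\cdot(\overline{Y'}-\overline Y)}\le\frac{1}{2\ell}\left(\lambda+w_j/2\right)$ for all $j\in[m]$;
    \item\label{item:entropy} $2H(Y')\ge H(Y)-\frac12\log\Gamma(p,w)-\frac m2\log(32\pi e\ell)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $Q\in\{0,1,2\}^{n\times\ell}$ be the sum of the left half and the right half of $Y$.
  Let $J$ be the set of positions at which $Q$ equals $1$, let $r_i$ be the number of them in row $i$, and let $r:=\abs{J}$.
  The ways of writing $Q$ as a sum of two $\ell$-arrays are
  \begin{align*}
    Y'=\frac{Q+z}{2},\qquad Y''=\frac{Q-z}{2},
  \end{align*}
  where $z\in\{\pm1\}^J$ is extended by zeros. In particular,
  \begin{align}\label{eqn:HY}
    H(Y)\le H(Q)+\Ex[r]\log2.
  \end{align}

  Let $V$ be the matrix that has one copy of the column $v_i$ of $A$ for each position of $J$ in row $i$.
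  Then
  \begin{align*}
    A\big(\overline{Y'}-\overline Y\big)=\frac{Vz}{2\ell},\qquad VV^\T=A\diag(r_i)A^\T.
  \end{align*}
  Also $\herdisc(V)\le\lambda$.
  Indeed, in any set of columns of $V$ we can cancel copies of the same $v_i$ in pairs, which leaves at most one copy of each.

  Let $G(Q)$ be the set of $z$ such that $\abs{(Vz)_j}\le\lambda+w_j/2$ for all $j$.
  It is non-empty by Lemma~\ref{lem:colourings}.
  Given $Y$, draw $z$ uniformly from $G(Q)$, and define $Y'$ and $Y''$ as above.
  Item~\eqref{item:error} holds by construction.
  Since $G(Q)=-G(Q)$, we have $\Ex[z\mid Y]=0$, which gives Item~\eqref{item:mean}.

  By the same symmetry, $Y'$ and $Y''$ have the same distribution.
  The pair $(Y',Y'')$ determines $(Q,z)$ and vice versa, so
  \begin{align*}
    2H(Y')&\ge H(Y',Y'')=H(Q)+\Ex\log\abs{G(Q)}\\
    &\ge H(Y)-\frac m2\log(8\pi e)-\frac12\Ex\log\det\left(I+W^{-1}A\diag(r_i)A^\T W^{-1}\right),
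  \end{align*}
  where we used Lemma~\ref{lem:colourings} and \eqref{eqn:HY}.
  Each position of $J$ in row $i$ accounts for one $0$ and one $1$ in row $i$ of $Y$.
  Thus $\Ex r_i\le2\ell\min\{p_i,1-p_i\}\le4\ell p_i(1-p_i)$.
  As $\log\det$ is concave and monotone on positive definite matrices,
  \begin{align*}
    \Ex\log\det\left(I+W^{-1}A\diag(r_i)A^\T W^{-1}\right)
    &\le\log\det\left(I+4\ell\,W^{-1}AD_pA^\T W^{-1}\right)\\
    &\le m\log(4\ell)+\log\Gamma(p,w).
  \end{align*}
  This proves Item~\eqref{item:entropy}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rounding}}

It remains to iterate the halving step until a single column is left.

\begin{proof}[Proof of Theorem~\ref{thm:rounding}]
  Fix an integer $K\ge1$ and let $p^{(K)}:=2^{-K}\lfloor2^Kp\rfloor$.
  Let $Y_K$ be uniform among the $2^K$-arrays with $\overline{Y_K}=p^{(K)}$.
  By the standard entropy bound for binomial coefficients,
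  \begin{align*}
    H(Y_K)=\sum_{i=1}^n\log\binom{2^K}{2^Kp^{(K)}_i}\ge2^Kh\big(p^{(K)}\big)-n\log\big(2^K+1\big).
  \end{align*}
  For $k=K-1,\dots,0$, apply Lemma~\ref{lem:halving} to $Y_{k+1}$ to obtain a random $2^k$-array $Y_k$.
  Let $X_K\in\{0,1\}^n$ be the only column of $Y_0$.
  Then $\Ex X_K=p^{(K)}$, and for every $j$,
  \begin{align*}
    \abs{a_j\cdot\big(X_K-p^{(K)}\big)}\le\sum_{k=0}^{K-1}2^{-k-1}\left(\lambda+\frac{w_j}{2}\right)\le\lambda+\frac{w_j}{2}.
  \end{align*}
  Dividing Item~\eqref{item:entropy} of Lemma~\ref{lem:halving} by $2^{k+1}$ gives
  \begin{align*}
    \frac{H(Y_k)}{2^k}\ge\frac{H(Y_{k+1})}{2^{k+1}}-\frac{1}{2^{k+1}}\left(\frac12\log\Gamma\big(p^{(K)},w\big)+\frac m2\log(32\pi e)+\frac{mk}{2}\log2\right).
  \end{align*}
  The three terms in the bracket are non-negative, and $\sum_{k\ge0}2^{-k-1}=\sum_{k\ge0}k2^{-k-1}=1$.
  Summing over $k$, we get
  \begin{align*}
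    H(X_K)\ge h\big(p^{(K)}\big)-\frac{n\log(2^K+1)}{2^K}-\frac12\log\Gamma\big(p^{(K)},w\big)-\frac m2\log(64\pi e).
  \end{align*}
  Note that $\sqrt{64\pi e}<24$.

  As $K\to\infty$, we have $p^{(K)}\to p$, and the distributions of $X_K$ on the finite set $\{0,1\}^n$ have a convergent subsequence.
  Let $X$ have the limiting distribution.
  The mean and the entropy pass to the limit.
  So does the error bound, because each point in the support of $X$ lies in the support of $X_K$ for infinitely many $K$.
\end{proof}

\section{The maximum entropy estimate}\label{sec:estimate}

We now show that the determinant in Theorem~\ref{thm:rounding} also bounds the count from above.
This needs two known results.
The first is the determinant lower bound on hereditary discrepancy.

\begin{proposition}[\cite{LSV86}]\label{prop:det}
  Every $k\times k$ submatrix $B'$ of a real matrix $B$ satisfies $\abs{\det B'}\le(2\herdisc(B))^k$.
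\end{proposition}

The second is the Brascamp--Lieb inequality \cite{BL76}, in the form given by Ball.

\begin{proposition}[\cite{Bal89}]\label{prop:BL}
  Let $u_1,\dots,u_t\in\R^m$ be unit vectors and let $c_1,\dots,c_t>0$ satisfy $\sum_ic_iu_iu_i^\T=I$.
  Then for all integrable functions $g_i:\R\to[0,\infty)$,
  \begin{align*}
    \int_{\R^m}\prod_{i=1}^tg_i(u_i\cdot\eta)^{c_i}\,d\eta\le\prod_{i=1}^t\left(\int_\R g_i\right)^{c_i}.
  \end{align*}
\end{proposition}

\subsection{An anti-concentration bound}

Let $\mu_p$ be the product distribution on $\{0,1\}^n$ with mean $p$.
Applying Proposition~\ref{prop:BL} to a product of characteristic functions is a technique of Ball \cite{Bal89}, also used in \cite{RV15,BR24}.
Our characteristic functions are periodic, and so are not integrable.
We deal with this by smoothing with a Gaussian that is adapted to the weights $c_i$.
Proposition~\ref{prop:det} shows that the smoothing is cheap.

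\begin{lemma}\label{lem:anti}
  Let $B\in\R^{m\times n}$ satisfy $\herdisc(B)\le1$.
  For all $p\in[0,1]^n$ and $t\in\R^m$,
  \begin{align*}
    \Pr_{x\sim\mu_p}\left[\norm{Bx-t}_\infty\le\frac12\right]\le7^m\det\left(I+BD_pB^\T\right)^{-1/2}.
  \end{align*}
\end{lemma}
\begin{proof}
  In this proof, $v_i$ denotes the $i$th column of $B$, and $d_i:=p_i(1-p_i)$.
  An index with $d_i=0$ or $v_i=0$ only shifts $t$, so we may assume that there is none.
  Let $M:=I+\sum_id_iv_iv_i^\T$.
  For $i\in[n]$ and $j\in[m]$, define
  \begin{align*}
    c_i&:=d_i\,v_i^\T M^{-1}v_i, & u_i&:=\sqrt{d_i/c_i}\;M^{-1/2}v_i,\\
    c_j'&:=e_j^\T M^{-1}e_j, & u_j'&:=M^{-1/2}e_j\big/\sqrt{c_j'}.
  \end{align*}
  The vectors $u_i$ and $u_j'$ have unit length, and
  \begin{align}\label{eqn:isotropic}
    \sum_ic_iu_iu_i^\T+\sum_jc_j'u_j'(u_j')^\T=I,\qquad \sum_ic_i+\sum_jc_j'=m,
  \end{align}
  where the second identity is the trace of the first.

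  Let $\Sigma:=I+\sum_ic_iv_iv_i^\T$.
  We expand $\det\Sigma$ into principal minors and use the Cauchy--Binet formula and Proposition~\ref{prop:det}.
  This gives
  \begin{align}\label{eqn:det-Sigma}
    \det\Sigma=\sum_{k=0}^m\ \sum_{\substack{T\subseteq[m],\,S\subseteq[n]\\ \abs{T}=\abs{S}=k}}\det(B_{T,S})^2\prod_{i\in S}c_i
    \le\sum_{k=0}^m\binom mk4^k\,\frac{m^k}{k!}\le(5e)^m,
  \end{align}
  since $\sum_ic_i\le m$ and $m^k/k!\le e^m$.

  If $\norm{y}_\infty\le1/2$, then $y^\T\Sigma^{-1}y\le m/4$, because $\Sigma\succeq I$.
  Hence the indicator of this cube is at most
  \begin{align*}
    e^{m/8}e^{-y^\T\Sigma^{-1}y/2}=e^{m/8}\frac{\sqrt{\det\Sigma}}{(2\pi)^{m/2}}\int_{\R^m}e^{-\theta^\T\Sigma\theta/2}\,e^{\sqrt{-1}\,\theta\cdot y}\,d\theta.
  \end{align*}
  Put $y=Bx-t$ and take the expectation.
  For real $\xi$ we have $\vert\Ex e^{\sqrt{-1}\,\xi x_i}\vert^2=1-2d_i(1-\cos\xi)\le e^{-2d_i(1-\cos\xi)}$.
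  Together with \eqref{eqn:det-Sigma}, this yields
  \begin{align}\label{eqn:fourier}
    \Pr\left[\norm{Bx-t}_\infty\le\frac12\right]\le\left(e^{1/8}\sqrt{\frac{5e}{2\pi}}\right)^m\Lambda,
  \end{align}
  where
  \begin{align*}
    \Lambda:=\int_{\R^m}\prod_{j=1}^me^{-\theta_j^2/2}\prod_{i=1}^n\exp\left(-\frac{c_i}{2}(v_i\cdot\theta)^2-d_i\big(1-\cos(v_i\cdot\theta)\big)\right)d\theta.
  \end{align*}

  Substitute $\theta=M^{-1/2}\eta$, and let $\kappa_i:=d_i/c_i$.
  Then $\theta_j^2=c_j'(u_j'\cdot\eta)^2$ and $v_i\cdot\theta=(u_i\cdot\eta)/\sqrt{\kappa_i}$.
  Thus
  \begin{align*}
    \Lambda=(\det M)^{-1/2}\int_{\R^m}\prod_{j=1}^mg(u_j'\cdot\eta)^{c_j'}\prod_{i=1}^ng_i(u_i\cdot\eta)^{c_i}\,d\eta,
  \end{align*}
  where $g(\xi):=e^{-\xi^2/2}$, and $g_i$ is defined by $g_i(\sqrt{\kappa_i}\,\xi):=e^{-\xi^2/2-\kappa_i(1-\cos\xi)}$.
  Clearly $\int g=\sqrt{2\pi}<4$.
  For $g_i$, we split $\R$ into the intervals $\abs{\xi-2\pi k}\le\pi$ with $k\in\Z$.
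  On such an interval $1-\cos\xi\ge2(\xi-2\pi k)^2/\pi^2$, and if $k\ne0$, then also $\abs{\xi}\ge(2\abs{k}-1)\pi$.
  Therefore
  \begin{align*}
    \int_\R g_i\le\sqrt{\kappa_i}\left(1+2\sum_{k\ge1}e^{-(2k-1)^2\pi^2/2}\right)\int_\R e^{-2\kappa_i\xi^2/\pi^2}\,d\xi
    \le1.015\cdot\frac{\pi^{3/2}}{\sqrt2}<4.
  \end{align*}
  By \eqref{eqn:isotropic} and Proposition~\ref{prop:BL}, $\Lambda\le4^m(\det M)^{-1/2}$.
  The lemma now follows from \eqref{eqn:fourier}, as $4e^{1/8}\sqrt{5e/(2\pi)}<7$.
\end{proof}

Lemma~\ref{lem:anti} implies that Theorem~\ref{thm:rounding} is tight up to $O(m)$ when $w_j\ge\herdisc(A)$ for all $j$.
In this case $B=W^{-1}A$ satisfies $\herdisc(B)\le1$.
If $X$ has the first two properties in that theorem and $\Omega$ is its support, then $B\Omega$ is covered by $3^m$ unit cubes.
Since $\Ex X=p$, we have $\Ex[-\log\mu_p(X)]=h(p)$, and Jensen's inequality gives
\begin{align*}
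  H(X)\le h(p)+\log\mu_p(\Omega)\le h(p)-\frac12\log\Gamma(p,w)+m\log21.
\end{align*}

\subsection{Proof of Theorem~\ref{thm:formula}}

We have all the ingredients for the two inequalities.

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
  The function $f$ in \eqref{eqn:objective} is strictly concave, and it tends to $-\infty$ when some $b_j-a_j\cdot q$ tends to $0$.
  So the maximiser $p$ exists and is unique.
  It lies in $(0,1)^n$, because at a boundary point of the cube the derivative of $h$ towards the centre is $+\infty$.
  Let $s:=b-Ap$, so that $s_j>0$ and $w_j=s_j+\lambda$.

  We first bound $\Est$ from above.
  Apply Theorem~\ref{thm:rounding} to $p$ and $\delta w$.
  Every $x$ in the support of $X$ satisfies
  \begin{align*}
    a_j\cdot x\le b_j-s_j+\lambda+\frac{\delta(s_j+\lambda)}{2}\le b_j+\left(1+\frac\delta2\right)\lambda.
  \end{align*}
  The support has at least $e^{H(X)}$ points, and $\Gamma(p,\delta w)\le\delta^{-2m}\Gamma(p,w)$.
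  Hence
  \begin{align*}
    N\big(b+(1+\delta/2)\lambda\big)\ge24^{-m}e^{h(p)}\,\Gamma(p,\delta w)^{-1/2}\ge\left(\frac{\delta}{24}\right)^m\Est.
  \end{align*}

  For the other inequality, note that the gradient of $f$ vanishes at $p$.
  Namely, $\log\frac{p_i}{1-p_i}=-\sum_jA_{ji}/s_j$ for every $i$.
  So for every $x\in\{0,1\}^n$,
  \begin{align*}
    \log\mu_p(x)&=-h(p)+\sum_{i=1}^n(x_i-p_i)\log\frac{p_i}{1-p_i}\\
    &=-h(p)-\sum_{j=1}^m\frac{a_j\cdot(x-p)}{s_j}
    =-h(p)-m+\sum_{j=1}^m\frac{b_j-a_j\cdot x}{s_j}.
  \end{align*}
  If $Ax\le b$, let $k(x):=\lfloor W^{-1}(b-Ax)\rfloor\in\Z_{\ge0}^m$.
  As $s_j\le w_j$, the last sum is then at least $\norm{k(x)}_1$, and so
  \begin{align*}
    1\le e^{h(p)+m}\,e^{-\norm{k(x)}_1}\,\mu_p(x).
  \end{align*}
  Let $B:=W^{-1}A$.
  We have $\herdisc(B)\le1$, since $w_j\ge\lambda$ for all $j$.
  Fixing the value of $k(x)$ confines $Bx$ to a unit cube.
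  Summing over all solutions and applying Lemma~\ref{lem:anti} to each value, we obtain
  \begin{align*}
    N(b)\le e^{h(p)+m}\,7^m\,\Gamma(p,w)^{-1/2}\sum_{k\in\Z_{\ge0}^m}e^{-\norm{k}_1}
    =\left(\frac{7e}{1-e^{-1}}\right)^m\Est\le31^m\Est. &\qedhere
  \end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The algorithm never samples from the distribution in Theorem~\ref{thm:rounding}. It only has to approximate $\Est$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Dividing $A$ and $b$ by $\lambda$, we may assume that $\lambda=1$.
  Then all entries of $A$ lie in $[-1,1]$.
  We first test by linear programming whether some $q_0\in[0,1]^n$ satisfies $Aq_0\le b$.
  If not, then $N(b)=0$ and we output $0$.

  Otherwise, Theorem~\ref{thm:formula} applies with $\beta:=b+\delta/2$ in place of $b$.
  Let $f$, $p$, and $\Est$ be defined with respect to $\beta$.
  We claim that a rational $\widetilde\Est$ with $\Est\le\widetilde\Est\le1.07\,\Est$ can be computed in polynomial time.
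  Given this, we output $\widehat N:=31^m\widetilde\Est$, and
  \begin{align*}
    N(b)\le N(\beta)\le\widehat N\le1.07\left(\frac{744}{\delta}\right)^mN\big(\beta+1+\delta/2\big)\le\left(\frac{800}{\delta}\right)^mN(b+1+\delta).
  \end{align*}

  To prove the claim, let $R:=1+n+\norm{\beta}_\infty$, which bounds every $\beta_j-a_j\cdot q$ on the cube.
  For each $j$,
  \begin{align*}
    m\log(\delta/2)\le f(q_0)\le f(p)\le n+m\log R+\log(\beta_j-a_j\cdot p).
  \end{align*}
  Thus $p$ lies in the rational polytope $P:=\{q\in[0,1]^n\mid\beta-Aq\ge\tau\}$,
  where $\tau:=3^{-n}(\delta/(2R))^m$ has polynomial bit length.
  The polytope is full-dimensional, as $q_0\in P$ and $\tau<\delta/2$.
  On $P$, the concave function $f$ is polynomially bounded in the input size and can be evaluated to any precision in polynomial time.
  The ellipsoid method \cite[Section 4.3]{GLS88} therefore maximises it up to any inverse polynomial error in polynomial time.
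  The Hessian of $h$ is at most $-4I$, so $f(q)\le f(p)-2\norm{q-p}_2^2$ on $P$.
  Hence, for any inverse polynomial $\varepsilon$, we can find a rational $q\in[0,1]^n$ with $\norm{q-p}_\infty\le\varepsilon$.

  Let $\varepsilon\le1/(2n)$, and evaluate the formula for $\Est$ at $q$ instead of $p$.
  The entropy term $h$ changes by $O(n\sqrt\varepsilon)$.
  Each $w_j$ changes by at most $n\varepsilon$ and stays above $1/2$.
  So each entry of $I+W^{-1}AD_pA^\T W^{-1}$ changes by $O(n^2\varepsilon)$.
  Both the old and the new matrix are $\succeq I$, so the logarithm of the determinant changes by $O(m^2n^2\varepsilon)$.
  Taking $\varepsilon$ to be a sufficiently small constant times $(mn)^{-2}$ proves the claim.
\end{proof}

\section{Concluding remarks}\label{sec:discuss}

The coefficient $1$ of the hereditary discrepancy in Theorems~\ref{thm:formula} and~\ref{thm:rounding} cannot be lowered, by a standard example.
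Let $A$ have the rows $e_1,\dots,e_n$ and $(-1,\dots,-1)$, so that $\herdisc(A)=1$, and let $p_i=\frac{1}{n+1}$ for all $i$.
The zero vector violates the last inequality of $Ax\le Ap$ by $\frac{n}{n+1}$,
and every other $0/1$ vector violates one of the first $n$ by the same amount.
On the other hand, $\Est>0$ for $b=Ap+\varepsilon$ with any $\varepsilon>0$.

We do not know whether the factor $C^m$ in Corollary~\ref{cor:komlos} can be removed, say by a randomised algorithm, while the violation stays constant.
Some evidence comes from Lemma~\ref{lem:completion}, which has no exponential loss.
For instance, with $\lambda=\herdisc(A)$ it gives
\begin{align}\label{eqn:midpoint}
  N(b)\,N(b')\le N\left(\frac{b+b'}{2}+\frac\lambda2\right)^2
\end{align}
for all $A$, $b$, and $b'$.
To see this, group the pairs $(x,y)$ with $Ax\le b$ and $Ay\le b'$ by their sum $q$.
Write $x=(q+z)/2$ and $y=(q-z)/2$, where $z$ is a sign vector on $\{i\mid q_i=1\}$, and let $F$ be the set of these $z$.
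If $z,z'\in F$ correspond to $(x,y)$ and $(x',y')$, then
\begin{align*}
  \frac{q+z*z'}{2}=\frac{x+y'}{2}+\frac{\chi}{2},\qquad\frac{q-z*z'}{2}=\frac{x'+y}{2}-\frac{\chi}{2},
\end{align*}
where $\chi$ is the completion in \eqref{eqn:star}, chosen with $\norm{A\chi}_\infty\le\lambda$.
So each element of $F*F$ gives a pair with sum $q$ that is counted on the right of \eqref{eqn:midpoint}.
Lemma~\ref{lem:completion} then proves the inequality.

For totally unimodular $A$ we have $\lambda\le1$, so the term $\lambda/2$ can be dropped when $(b+b')/2$ is integral.
This is the $0/1$ case of the log-concavity theorem of \cite{LM26}, and \eqref{eqn:midpoint} extends it to every real matrix.
However, we do not see how to turn \eqref{eqn:midpoint} into a sampler.
Finally, \cite{LM26} allows unbounded integer variables and needs no relaxation, so our counting results do not subsume theirs.
It would be interesting to extend Theorem~\ref{thm:main} to such variables.

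\end{document}
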